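# Lyapunov exponents at anomalies without the Poisson equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Schulz-Baldes's formula for the Lyapunov exponent of random SL(2,ℝ) matrices near ±1, with the same O(λ³) error. It rests on an elementary inequality: Furstenberg's integral, evaluated at *any* continuous density, differs from the Lyapunov exponent by at most log 2 times the one-step stationarity defect of that density. The formal perturbation calculation therefore becomes a proof. The same inequality handles the elliptic, hyperbolic and parabolic anomalies.

## 1. The theorem and its earlier proofs

For a bounded random matrix $T\in \mathrm{SL}(2,\mathbb R)$ with independent copies $T_1,T_2,\dots$, let
$$\gamma=\lim_{n\to\infty}\tfrac1n\,\mathbf E\log\|T_1\cdots T_n\|,$$
where the norm is the Euclidean operator norm. This number is unchanged by reversing the order of the factors, changing signs, conjugating by a fixed invertible matrix, or replacing $T$ by $T^t$ or $T^{-1}$.

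An *anomaly* is a family
$$T=\pm\exp\big(\lambda P+\lambda^2Q+O(\lambda^3)\big),$$
where $P,Q$ are bounded random traceless real matrices and the remainder is uniformly $O(\lambda^3)$. The anomalies of order $k$ in [SB] reduce to this case by grouping $k$ factors, which multiplies $\gamma$ by $k$.

Write $e_\theta=(\cos\theta,\sin\theta)^t$ and $\langle f\rangle=\frac1{2\pi}\int_0^{2\pi}f\,d\theta$. For $X=\begin{pmatrix}a&b\\c&-a\end{pmatrix}$ and any real $2\times2$ matrix $Y$, put
$$p_X(\theta)=\det(e_\theta,Xe_\theta)=c\cos^2\theta-b\sin^2\theta-a\sin2\theta,$$
$$\beta(Y)=\tfrac12(Y_{11}-Y_{22})-\tfrac i2(Y_{12}+Y_{21}).$$
In the notation of [SB], $\beta(Y)=\langle\bar v|Y|v\rangle$. Set $p=p_P$, $q=p_Q$ and
$$g(\theta)=\tfrac12\operatorname{Re}\mathbf E\Big[\,|\beta(P)|^2+\beta(P^tP+2Q)\,e^{2i\theta}-\beta(P)^2e^{4i\theta}\Big].$$

**Theorem 1.** *Suppose $\mathbf EP=0$.*

*(a) If a smooth real function $\rho$ on the circle satisfies $\langle\rho\rangle=1$ and*
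$$\tfrac12\mathbf E[\,p\,(p\rho)'\,]-\mathbf E[q]\,\rho=\text{const},\tag{1}$$
*then*
$$\gamma=\lambda^2\langle\rho g\rangle+O(\lambda^3).$$

*(b) If $w=(\mathbf Ep^2)^{1/2}$ has no zero, then*
$$\rho_0=c_0\,\frac{e^{\kappa}(1+CK)}{w}$$
*is a positive function of this kind. Here $c_0$ is a normalizing constant and*
$$\kappa(\theta)=\int_0^\theta\frac{2\,\mathbf Eq}{w^2},\qquad K(\theta)=\int_0^\theta\frac{2e^{-\kappa}}{w},\qquad C=\frac{e^{-\kappa(2\pi)}-1}{K(2\pi)}.$$

Together, (a) and (b) give the main result of Schulz-Baldes [SB, Proposition 3]. Part (a) is more general, since it allows $\mathbf Ep^2$ to vanish.

### Earlier proofs

The anomaly at the band centre of the Anderson model was found in [KW] and computed in [DG]. It was treated rigorously in [CK] under regularity assumptions on the potential.

The proofs of the general theorem that I know [SB, SS1, SS2] all follow one plan. Let $L$ be the limiting diffusion generator of the Markov chain of directions. One shows that Birkhoff averages of functions $LF$ are $O(\lambda)$. One then proves that the Poisson equation
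$$LF=g-\langle\rho_0g\rangle$$
has a sufficiently smooth periodic solution.

- [SB] uses a change of variables built from $\rho_0$, Fourier series, and an ODE argument with two cases.
- Sadel and Schulz-Baldes [SS1] allow degenerate diffusion by analysing singular inhomogeneous ODEs.
- In [SS2] they treat compact homogeneous spaces, using subelliptic estimates, a maximum principle and the Fredholm alternative.

Even the shortest form of this plan, on the circle with $w>0$, has to solve two differential equations: (1) and the Poisson equation. Drabkin and Schulz-Baldes [DS] follow the same plan for hyperbolic anomalies, where the Poisson equation is singular.

### What is new

The proof below needs only equation (1), which is already part of the statement. The Poisson equation and the evaluation of Birkhoff averages are replaced by Lemma 2, whose only analytic input is
$$\langle\log|\cos|\rangle=-\log2 .$$
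The proof never uses a true stationary measure, ellipticity, or uniqueness for (1). Degenerate diffusions therefore need no separate theory. **Sections 2 and 3 are the complete proof, and they use only calculus and linear algebra.**

Sections 4 and 5 are applications. Section 4 gives the direct argument for $\langle\rho_0g\rangle\ge0$ that [SB] asks for. Section 5 proves the other two propositions of [SB], improves the hyperbolic error of [SB, DS] from $O(|\lambda|^{3/2})$ to $O(\lambda^2)$, and corrects a remark in [SB] about the parabolic case.

I have not found Lemma 2 in the literature, but it has relatives. Averaging over the initial direction is standard [JSS, Lemma 3]. Benoist and Quint [BQ] use the logarithmic potential of an exactly stationary measure to solve a cohomological equation. Approximately stationary measures are used in [GGG, CGGH], where they are shown to be close to the true stationary measure. Lemma 2 needs no such comparison.

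## 2. An approximate Furstenberg formula

A matrix $A\in\mathrm{SL}(2,\mathbb R)$ acts on the circle by the diffeomorphism $S_A$ defined by $e_{S_A\theta}=Ae_\theta/\|Ae_\theta\|$. It acts on densities by
$$A_*\rho=(\rho\circ S_A^{-1})\,(S_A^{-1})'.$$
Put $\ell_A(\theta)=\log\|Ae_\theta\|$.

**Lemma 2.** *Let $T\in\mathrm{SL}(2,\mathbb R)$ be a bounded random matrix, and let $\rho$ be a continuous real function on the circle with $\langle\rho\rangle=1$. Then*
$$\big|\,\gamma-\mathbf E\langle\rho\,\ell_T\rangle\,\big|\le(\log2)\,\|\mathbf E\,T_*\rho-\rho\|_\infty .$$

*Proof.* If $e_\alpha$ is a direction most expanded by $A$, then
$$\|A\|\,|\cos(\theta-\alpha)|\le\|Ae_\theta\|\le\|A\|.$$
Hence, for every continuous $f$ and every $A$,
$$\big|\langle f\ell_A\rangle-\langle f\rangle\log\|A\|\big|\le(\log2)\,\|f\|_\infty.\tag{2}$$

Let $\Phi(A)=\langle\rho\,\ell_A\rangle$ and $r=\mathbf E\,T_*\rho-\rho$. The identity $\ell_{AT}=\ell_T+\ell_A\circ S_T$ and a change of variables give, for fixed $A$,
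$$\mathbf E\,\Phi(AT)-\Phi(A)-\mathbf E\,\Phi(T)=\langle r\,\ell_A\rangle .$$
Since $\langle r\rangle=0$, (2) bounds the right side in absolute value by $(\log2)\|r\|_\infty$, however large $A$ is. Take $A=T_1\cdots T_{j-1}$, average, and sum over $j\le n$:
$$\big|\mathbf E\,\Phi(T_1\cdots T_n)-n\,\mathbf E\,\Phi(T)\big|\le n(\log2)\,\|r\|_\infty .$$
By (2) with $f=\rho$, the difference $\Phi(A)-\log\|A\|$ is bounded. Divide by $n$ and let $n\to\infty$. ∎

## 3. Proof of Theorem 1

For (a), we expand the two quantities in Lemma 2 to second order. All remainders are uniform in $\theta$ and in the randomness.

**The defect.** The maps $S_{\exp(tX)}$ form the flow of the vector field $p_X$. Their action on densities therefore has generator $-D_X$, where $D_X\rho=(p_X\rho)'$. For smooth $\rho$, the function $(X,\theta)\mapsto(e^X)_*\rho(\theta)$ is smooth, so Taylor's formula gives
$$(e^X)_*\rho=\rho-D_X\rho+\tfrac12D_X^2\rho+O(\|X\|^3).\tag{3}$$
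Drop the sign of $T$ and take $X=\lambda P+\lambda^2Q+O(\lambda^3)$. Then
$$\mathbf E\,T_*\rho-\rho=-\lambda\,(\mathbf E[p]\rho)'+\lambda^2\Big(\tfrac12\mathbf E[p(p\rho)']-\mathbf E[q]\rho\Big)'+O(\lambda^3).\tag{4}$$
This is $O(\lambda^3)$, by $\mathbf EP=0$ and (1).

**The integrand.** With $e=e_\theta$, we have
$$\|Te\|^2=1+2\lambda\,e\cdot Pe+\lambda^2\,e\cdot(P^tP+P^2+2Q)e+O(\lambda^3),$$
and so
$$\ell_T=\lambda\,e\cdot Pe+\lambda^2\Big[\tfrac12\,e\cdot(P^tP+P^2+2Q)e-(e\cdot Pe)^2\Big]+O(\lambda^3).$$
Now use
$$e\cdot Ye=\tfrac12\operatorname{Tr}Y+\operatorname{Re}\big(\beta(Y)e^{2i\theta}\big),\qquad \operatorname{Tr}(P^tP+P^2)=4|\beta(P)|^2,\qquad\beta(P^2)=0 .$$
They show that the bracket has expectation $g$. Thus
$$\mathbf E\,\ell_T=\lambda\,e\cdot(\mathbf EP)e+\lambda^2g+O(\lambda^3).\tag{5}$$
The first term vanishes, and Lemma 2 gives (a).

**The explicit density.** Part (b) is a substitution. We have $\mathbf E[p(p\rho)']=w(w\rho)'$. For $u=w\rho$, equation (1) with constant $C$ therefore reads
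$$u'=\kappa'u+2C/w .$$
The function $u=e^\kappa(1+CK)$ solves this equation. The coefficients are periodic and $u(2\pi)=1=u(0)$, so $u$ is periodic. It is positive because $1+CK$ is monotone on $[0,2\pi]$ with end values $1$ and $e^{-\kappa(2\pi)}$. ∎

**Remark on initial vectors.** In [SB], $\gamma$ is written as the growth rate of an arbitrary initial vector. The definitions agree by a classical fact [FK]: $\frac1n\log\|T_n\cdots T_1e\|\to\gamma$ almost surely and in mean, unless the line $\mathbb Re$ is almost surely invariant under $T$. If $w>0$, there is no invariant line for small $\lambda\ne0$, because
$$\mathbf E\det(e_\theta,Te_\theta)^2=\lambda^2w^2+O(\lambda^3)>0 .$$

## 4. The sign of the coefficient

The following is a version of the Fisher information identity for stochastic differential equations [BBP]. We verify it directly.

**Proposition 3.** *In Theorem 1(a), suppose that $\rho>0$ and that $P$ is not almost surely zero. Then*
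$$\langle\rho g\rangle=\frac14\,\mathbf E\Big\langle\frac{((p\rho)')^2}{\rho}\Big\rangle.\tag{6}$$
*This vanishes if and only if there is a fixed traceless $J$ with $\det J>0$ such that $P\in\mathbb RJ$ almost surely and $\mathbf EQ\in\mathbb RJ$.*

*Proof.* We have $e_\theta\cdot Xe_\theta=-\frac12p_X'(\theta)$. Hence
$$\partial_t\,\ell_{\exp(tX)}=-\tfrac12\,p_X'\circ S_{\exp(tX)}.$$
Differentiating once more gives
$$\ell_{\exp X}=-\tfrac12p_X'-\tfrac14p_Xp_X''+O(\|X\|^3),\qquad\text{so}\qquad g=-\mathbf E\big[\tfrac12q'+\tfrac14pp''\big].\tag{7}$$
Integration by parts yields
$$\langle\rho g\rangle=\tfrac12\mathbf E\langle q\rho'\rangle+\tfrac14\mathbf E\langle(p\rho)'p'\rangle .$$
Multiplying (1) by $\rho'/\rho$ and integrating gives
$$\mathbf E\langle q\rho'\rangle=\tfrac12\mathbf E\langle(p\rho)'\,p\rho'/\rho\rangle .$$
These two identities imply (6).

If (6) vanishes, then $p\rho$ is almost surely constant in $\theta$. Since $P$ is not almost surely zero, $1/\rho=p_J$ for some traceless $J$. The function $p_J$ has no zero, so $J$ has no real eigenvector and $\det J>0$. By (1), $\mathbf E[q]\rho$ is constant too. As $X\mapsto p_X$ is injective, $P$ and $\mathbf EQ$ are multiples of $J$.

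Conversely, given such a $J$, a normalized multiple of $1/p_J$ solves (1) and makes (6) vanish. By Theorem 1(a), the coefficient does not depend on the solution chosen. ∎

## 5. Anomalies of first degree

Now let $\mathbf EP\ne0$, and write $P=\begin{pmatrix}a&b\\c&-a\end{pmatrix}$. After a fixed conjugation, $\mathbf EP$ has one of the three forms below.

**Theorem 4.**

*(i) Elliptic case. If $\mathbf EP=\begin{pmatrix}0&-\eta\\\eta&0\end{pmatrix}$, then*
$$\gamma=\tfrac12\lambda^2\,\mathbf E|\beta(P)|^2+O(\lambda^3).$$

*(ii) Hyperbolic case. If $\mathbf EP=\begin{pmatrix}m&0\\0&-m\end{pmatrix}$ and $\mathbf E(b^2+c^2)>0$, then*
$$\gamma=|m\lambda|+O(\lambda^2).$$

*(iii) Parabolic case. If $\mathbf EP=\begin{pmatrix}0&1\\0&0\end{pmatrix}$ and $\mathbf Ec^2>0$, then for some $\Gamma>0$,*
$$\gamma=\Gamma|\lambda|^{4/3}+O(|\lambda|^{5/3}).$$

Part (i) is [SB, Proposition 1]. Part (ii) sharpens [SB, Proposition 2] and the formula for $\gamma$ in [DS, Theorem 1(ii)], which assume $\mathbf Eb^2>0$.

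Part (iii) is the band-edge scaling known from [DG, SS1]. It shows that the bound $O(\lambda^{3/2})$ asserted in passing in [SB, §5.3] fails in general. The rescalings used for (ii) and (iii) come from [SS1, DS].

### Proof of (i)

Here $\mathbf Ep=\eta\neq0$. Define $\rho_1$ by
$$\eta\rho_1=\tfrac12\mathbf E[pp']-\mathbf Eq+\text{const},\qquad\langle\rho_1\rangle=0 .$$
Apply (4) to $1$ and to $\rho_1$. The defect of $1+\lambda\rho_1$ is then $O(\lambda^3)$. Since $e\cdot(\mathbf EP)e=0$, Lemma 2 and (5) give $\gamma=\lambda^2\langle g\rangle+O(\lambda^3)$. Finally, $\langle g\rangle=\frac12\mathbf E|\beta(P)|^2$. ∎

### The slope coordinate

For the other two cases, set $t=\tan\theta$ and write $\pi$-periodic densities as $\rho=\pi(1+t^2)f(t)$. Then $\langle\rho h\rangle=\int_{\mathbb R}fh\,dt$ for $\pi$-periodic $h$. Equations (1) and (3) hold for $f$, with derivatives in $t$ and with $p_X$ replaced by $c-2at-bt^2$. Put
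$$N=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad H=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad s^2=\mathbf Ec^2 .$$

### Proof of (ii)

Using $(\lambda,P)\mapsto(-\lambda,-P)$, inversion and transposition, we may assume $\lambda,m,s>0$. Let $\varepsilon=\sqrt\lambda$. Conjugation by $\operatorname{diag}(1,1/\varepsilon)$ turns $T$ into $\pm e^Y$, where
$$Y=\varepsilon\,cN+\varepsilon^2aH+\varepsilon^3(bN^t+Q_{21}N)+O(\varepsilon^4).\tag{8}$$
Since $\mathbf Ec=0$, this is a family as in Theorem 1, with parameter $\varepsilon$. Equation (1) becomes
$$\tfrac12s^2f'+2mtf=\text{const}.$$
The normalized Gaussian $f\propto e^{-2mt^2/s^2}$ solves it with constant $0$. This function, like every polynomial multiple of it, corresponds to a smooth function on the circle. By (7),
$$g=\frac{s^2}2\Big(\frac t{1+t^2}\Big)'+m\,\frac{1-t^2}{1+t^2},\qquad\text{so}\qquad\int fg\,dt=\int f\,\frac{2mt^2+m(1-t^2)}{1+t^2}\,dt=m .$$
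Theorem 1(a) now gives the known estimate $\gamma=m\lambda+O(\lambda^{3/2})$.

To improve it, expand one order further. For $u$ a polynomial multiple of $f$,
$$\mathbf E(e^Y)_*u-u=\varepsilon^2\mathcal Lu+\varepsilon^3\mathcal Mu+O(\varepsilon^4),\qquad\mathbf E\,\ell_{\exp Y}=\varepsilon^2g+\varepsilon^3g_3+O(\varepsilon^4).$$
The errors are measured uniformly on the circle. Here $\mathcal Lu=\frac12s^2u''+2m(tu)'$, and $\mathcal M$ is a differential operator with polynomial coefficients.

Conjugation by $H$ acts as $t\mapsto-t$. On the three displayed terms of (8), it acts as $\varepsilon\mapsto-\varepsilon$. Hence $g_3$ and $\mathcal Mf$ are odd. Being an odd polynomial times $f$, the function $\mathcal Mf$ is a finite linear combination of derivatives $f^{(k)}$ with $k$ odd.

Differentiating $\mathcal Lf=0$ gives $\mathcal Lf^{(k)}=-2mk\,f^{(k)}$. So there is an odd polynomial multiple $f_1$ of $f$ with $\mathcal Lf_1=-\mathcal Mf$. The function $f+\varepsilon f_1$ has integral $1$ and defect $O(\varepsilon^4)$. Lemma 2 allows signed densities, so by parity
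$$\gamma=\int(f+\varepsilon f_1)(\varepsilon^2g+\varepsilon^3g_3)\,dt+O(\varepsilon^4)=m\varepsilon^2+O(\varepsilon^4).\qquad∎$$

In the situation treated in [SB], namely $m\lambda>0$ and $\mathbf Eb^2>0$, this is again the growth rate of every initial vector. Indeed, $\mathbf Ep^2$ can vanish only on $\pi\mathbb Z$, so any invariant line is close to the first axis. The growth rate along such a line is positive, and therefore equals $\gamma$ rather than $-\gamma$.

### Proof of (iii)

Using $(\lambda,P)\mapsto(-\lambda,-P)$ and conjugation by $H$, we may assume $\lambda>0$. This leaves $s$ unchanged. Put $\varepsilon=\lambda^{2/3}$ and conjugate by $\operatorname{diag}(1,\lambda^{-1/3})$. The exponent becomes
$$Y=\varepsilon\,cN+\varepsilon^{3/2}aH+\varepsilon^2bN^t+O(\varepsilon^{5/2}).$$
Since $\mathbf Ea=\mathbf Ec=0$ and $\mathbf Eb=1$, the first two moments of $Y$ agree with those of $\varepsilon cN+\varepsilon^2N^t$ up to $O(\varepsilon^{5/2})$. By (3) and (7), the proof of Theorem 1(a) applies to the pair $(cN,N^t)$, with error $O(\varepsilon^{5/2})$.

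Equation (1) is now $\frac12s^2f'+t^2f=\text{const}$. With $k=2/(3s^2)$, a positive solution is
$$f(t)=\int_{-\infty}^te^{k(x^3-t^3)}\,dx .$$
For $\tau=1/t$, the substitution $x=t-\tau^2y$ gives
$$t^2f(t)=\int_0^\infty\exp\!\big(-ky\,(3-3\tau^3y+\tau^6y^2)\big)\,dy .$$
Since $3-3z+z^2\ge\frac34$, the right side is smooth and positive through $\tau=0$. After normalization, $f$ therefore defines a smooth positive density $\rho$ on the circle, and
$$\gamma=\varepsilon^2\langle\rho g\rangle+O(\varepsilon^{5/2}).$$
By (6), $\Gamma=\langle\rho g\rangle$ is positive, because $\rho\cos^2\theta$ is not constant. ∎
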